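# A calculus proof of Nordmann's theorem on the non-existence of patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nordmann proved that a solution of a semilinear Neumann problem is constant if its second variation, corrected by the least principal curvature of the boundary, is nonnegative. This extends the Casten–Holland–Matano theorem to non-convex domains. We give a short proof that uses the test function $\sqrt{|\nabla u|^2+\varepsilon^2}$, the divergence theorem and the Cauchy–Schwarz inequality. It needs no eigenfunction, maximum principle, elliptic regularity or analysis of level sets. The same argument gives Nordmann's non-existence criterion, his strict Caccioppoli inequality and his classification in unbounded domains.

## 1. The theorem and its earlier proofs

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with $C^2$ boundary and outer unit normal $\nu$. Let $\gamma$ be the least principal curvature of $\partial\Omega$, so that

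$$
\tau\cdot\partial_\tau\nu\ge\gamma|\tau|^2\qquad\text{for every tangent vector }\tau .
$$

Let $f\in C^1(\mathbb R)$, and let $u\in C^2(\overline\Omega)$ solve

$$
-\Delta u=f(u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}
$$

A nonconstant solution is called a *pattern*. Put

$$
Q(\psi)=\int_\Omega\big(|\nabla\psi|^2-f'(u)\psi^2\big)+\int_{\partial\Omega}\gamma\psi^2 .
$$

The solution is *Robin-curvature-stable* if $Q\ge0$ on $H^1(\Omega)$.

**Theorem 1** (Nordmann [10, Theorem 1]). *Every Robin-curvature-stable solution of (1) is constant.*

If $\Omega$ is convex then $\gamma\ge0$. So Theorem 1 contains the theorem of Casten–Holland [3] and Matano [9] that convex domains carry no stable patterns.

### Earlier proofs

Integration by parts gives $\sum_iQ(\partial_iu)\le0$. The substance of the theorem is the case of equality, and I know of two earlier ways to treat it.

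1. **Ground states** ([10, §4.1], following [3, 9]). Each $\partial_iu$ minimizes $Q$, so it is a multiple of the principal eigenfunction of a Robin problem. That eigenfunction is strictly positive on $\overline\Omega$, while $\partial_iu$ vanishes at some boundary point. The required spectral theory is quoted in [10] from Daners [4]. For smooth data, the usual route to it goes through the Euler–Lagrange equation, boundary regularity, the strong maximum principle and Hopf's lemma.

2. **Level sets** ([10, §4.2]; see [5] for domains with positive curvature). One tests with $|\nabla u|$ and uses the Sternberg–Zumbrun formula [12] to show that the level sets are flat where $\nabla u\ne0$. A further global argument is then needed, and it is only indicated in [10]. Flatness and the boundary condition alone do not suffice, as a function of $x_1$ varying only in the straight part of a stadium shows.

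### What is new

The theorems in this note are Nordmann's. The contribution is a proof with no equality case to analyze. We show directly that every pattern satisfies

$$
Q\Big(\sqrt{|\nabla u|^2+\varepsilon^2}\Big)<0\qquad\text{for all sufficiently small }\varepsilon>0. \tag{2}
$$

Step 1 below is the classical integration by parts common to all the proofs, a case of Reilly's formula [11]. Steps 2 and 3 replace the rest of either earlier proof, including the theory it quotes.

The regularized modulus is familiar from Kato's inequality [8]. Here we keep the error term of order $\varepsilon^2$, in the spirit of the logarithmic estimates in [2], and play it against the Neumann condition through the divergence theorem. I have not found this argument in the literature.

## 2. Proof of Theorem 1

Matrices carry the Euclidean (Hilbert–Schmidt) norm.

**Step 1: integration by parts.** We have

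$$
\int_\Omega\big(|D^2u|^2-(\Delta u)^2\big)=\int_{\partial\Omega}\nu\cdot\big(D^2u\,\nabla u-\Delta u\,\nabla u\big).
$$

For any smooth function this is the divergence theorem, since the third derivatives cancel. It extends to $C^2(\overline\Omega)$ by density.

On $\partial\Omega$ the vector $\tau=\nabla u$ is tangent. Differentiating $\nu\cdot\nabla u=0$ along $\tau$ gives

$$
\nu\cdot D^2u\,\nabla u=-\tau\cdot\partial_\tau\nu\le-\gamma|\nabla u|^2 .
$$

Hence

$$
\int_\Omega|D^2u|^2+\int_{\partial\Omega}\gamma|\nabla u|^2\le\int_\Omega(\Delta u)^2=\int_\Omega f'(u)|\nabla u|^2, \tag{3}
$$

where the equality comes from integrating $-f(u)\Delta u$ by parts.

**Step 2: the test function.** For $\varepsilon>0$ put

$$
w=\sqrt{|\nabla u|^2+\varepsilon^2},\qquad X=\frac{\nabla u}{w}.
$$

Both are $C^1$ on $\overline\Omega$. Write $(\nabla u,\varepsilon)=wN$, where $N=(X,\varepsilon/w)$ is a unit vector in $\mathbb R^{n+1}$. Since $N\cdot\partial_jN=0$, differentiation gives

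$$
|D^2u|^2=|\nabla w|^2+w^2|DN|^2\ge|\nabla w|^2+w^2|DX|^2. \tag{4}
$$

Substituting (4) and $|\nabla u|^2=w^2-\varepsilon^2$ into (3), we get

$$
Q(w)+\int_\Omega w^2|DX|^2\le\varepsilon^2Q(1). \tag{5}
$$

**Step 3: the limit $\varepsilon\to0$.** By hypothesis $Q(w)\ge0$. On $Z=\{\nabla u=0\}$ we have $w\,DX=D^2u$, which does not depend on $\varepsilon$. So (5) forces $DX=0$ almost everywhere on $Z$. By Cauchy–Schwarz, (5) and dominated convergence,

$$
\Big(\int_\Omega|DX|\Big)^2\le Q(1)\int_{\Omega\setminus Z}\frac{\varepsilon^2}{|\nabla u|^2+\varepsilon^2}\longrightarrow0. \tag{6}
$$

Since $X\cdot\nu=0$ on $\partial\Omega$ and $u$ is bounded,

$$
\int_\Omega|\nabla u|=\lim_{\varepsilon\to0}\int_\Omega X\cdot\nabla u=-\lim_{\varepsilon\to0}\int_\Omega u\,\operatorname{div}X=0 .
$$

Thus $u$ is constant. ∎

The proof needs $Q(w)\ge0$ only along one sequence $\varepsilon\to0$, so it also proves (2).

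**Remark (weak solutions).** Theorem 1 and (2) also hold for weak solutions $u\in H^1(\Omega)\cap L^\infty(\Omega)$. For this extension we use two standard facts about bounded $C^2$ domains:

- A weak solution of the homogeneous Neumann problem with $\Delta u\in L^2$ belongs to $H^2$ [7, Chapter 2].
- If $u\in H^2$ and $\partial_\nu u=0$, then $\int_\Omega\big((\Delta u)^2-|D^2u|^2\big)=\int_{\partial\Omega}\tau\cdot\partial_\tau\nu$, where $\tau$ is the trace of $\nabla u$ [7, Theorem 3.1.1.1].

These give (3). Steps 2 and 3 are unchanged, with $w$ and $X$ now in $H^1$.

## 3. The non-existence criterion and the Caccioppoli inequality

Define

$$
\lambda_0=\inf\int_\Omega\big(|\nabla\psi|^2-f'(u)\psi^2\big),\qquad
\mu_{a\gamma}=\inf\Big(\int_\Omega|\nabla\psi|^2+a\int_{\partial\Omega}\gamma\psi^2\Big),
$$

where both infima are over $\psi\in H^1(\Omega)$ with $\|\psi\|_{L^2}=1$.

**Theorem 2** ([10, Theorem 2]). *If $u$ is a pattern and $a\ge1$, then*

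$$
(a-1)\lambda_0<\sup f'-\mu_{a\gamma}.
$$

*In particular, there is no pattern if $\mu_\gamma\ge\sup f'$. There is no pattern with $\lambda_0\ge0$ if $\mu_{a\gamma}\ge\sup f'$ for some $a\ge1$.*

*Proof.* Take $\psi=w/\|w\|_{L^2}$ with $\varepsilon$ small. By (2),

$$
\begin{aligned}
0>aQ(\psi)&=(a-1)\int_\Omega\big(|\nabla\psi|^2-f'(u)\psi^2\big)+\Big(\int_\Omega|\nabla\psi|^2+a\int_{\partial\Omega}\gamma\psi^2\Big)-\int_\Omega f'(u)\psi^2\\
&\ge(a-1)\lambda_0+\mu_{a\gamma}-\sup f'.
\end{aligned}
$$

The splitting of $aQ$ is the one used in [10]. ∎

**Theorem 3** ([10, Theorem 3]). *Every nonconstant $u\in C^2(\overline\Omega)$ with $\partial_\nu u=0$ satisfies*

$$
\mu_\gamma\int_\Omega|\nabla u|^2<\int_\Omega(\Delta u)^2 .
$$

*In particular, if $-\Delta u=f(x,u)$, then $\mu_\gamma\int_\Omega|\nabla u|^2<\int_\Omega f(x,u)^2$.*

*Proof.* Section 2 used the differential equation only for the equality in (3). That equality holds by definition if $f'(u)$ is replaced by the constant

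$$
c=\int_\Omega(\Delta u)^2\Big/\int_\Omega|\nabla u|^2 .
$$

So (2) holds with $c$ in place of $f'(u)$ in $Q$, which gives $\mu_\gamma<c$. ∎

## 4. Unbounded domains

Now let $\Omega$ be any connected open set with $C^2$ boundary, possibly $\mathbb R^n$. Let $u\in C^2(\overline\Omega)\cap L^\infty(\Omega)$ solve (1). Write $\Omega_R=\Omega\cap B_R$. Let $\lambda_\gamma^R$ be the infimum of $Q(\psi)$ over $\psi\in H^1(\Omega)$ supported in $B_R$ with $\|\psi\|_{L^2}=1$.

**Theorem 4** ([10, Theorem 4]). *Suppose that $Q(\psi)\ge0$ for every $\psi\in H^1(\Omega)$ with bounded support.*

*(a) If $R^2\lambda_\gamma^R\to\infty$ as $R\to\infty$, then $u$ is constant.*

*(b) If $|\Omega_R|=O(R^2)$ and $u$ is not constant, then after a rotation $\Omega=\mathbb R\times\omega$ and $u=g(x_1)$, with $g$ strictly increasing. The limits $z_\pm=g(\pm\infty)$ satisfy*

$$
f(z_\pm)=0,\qquad f'(z_\pm)\le0,\qquad\int_{z_-}^{z_+}f=0 .
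$$

In [10] the domain is assumed uniformly $C^2$. The proof of (b) there uses global Schauder estimates, a positive generalized principal eigenfunction, and a Liouville theorem of Berestycki–Caffarelli–Nirenberg type [1]. We need only Section 2 and the usual logarithmic cutoff, as used for instance in [6]. The argument for (a) is essentially Nordmann's and is included for completeness.

*Proof.* **Two preliminary estimates.** Let $\chi\in C_c^\infty(\mathbb R^n)$. As in Step 1, apply the divergence theorem to $\chi^2(D^2u\,\nabla u-\Delta u\,\nabla u)$ and to $\chi^2f(u)\nabla u$, and subtract. This gives

$$
\int_\Omega\Big(\chi^2|D^2u|^2+2\chi\nabla\chi\cdot D^2u\,\nabla u-f'(u)\chi^2|\nabla u|^2\Big)\le-\int_{\partial\Omega}\gamma\chi^2|\nabla u|^2 ,
$$

that is,

$$
\sum_{i=1}^nQ(\chi\,\partial_iu)\le\int_\Omega|\nabla\chi|^2|\nabla u|^2. \tag{7}
$$

Fix $\theta\in C_c^\infty(B_2)$ with $0\le\theta\le1$, $\theta=1$ on $B_1$ and $|\nabla\theta|\le2$. Put $\theta_R=\theta(\cdot/R)$ and $I(R)=\int_{\Omega_R}|\nabla u|^2$. Testing (1) with $\theta_R^2u$ and using Young's inequality, we obtain for $R\ge1$

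$$
I(R)\le\int_\Omega\big(2\theta_R^2|uf(u)|+4u^2|\nabla\theta_R|^2\big)\le C|\Omega_{2R}|. \tag{8}
$$

**Proof of (a).** Taking $\chi=\theta_R$ in (7) gives $\lambda_\gamma^{2R}I(R)\le4R^{-2}I(2R)$. If $u$ is not constant, then $I(R)>0$ for large $R$, and therefore $I(2R)/I(R)\to\infty$. This is incompatible with the bound $I(R)=O(R^n)$ from (8).

**Proof of (b).** Now (8) gives $I(R)=O(R^2)$. The function $\chi_k=\frac1k\sum_{j=k+1}^{2k}\theta_{2^j}$ equals $1$ on $B_{2^k}$. The gradients of its summands have disjoint supports, so

$$
\int_\Omega|\nabla\chi_k|^2|\nabla u|^2\le\frac4{k^2}\sum_{j=k+1}^{2k}4^{-j}I(2^{j+1})\le\frac Ck .
$$

Fix $r,\varepsilon>0$ and define $w$, $X$ and $Z$ as in Section 2. For $2^k\ge r$ put $V=(\chi_k\nabla u,\ \varepsilon\theta_r)$. We have $|\nabla|V||\le|DV|$ almost everywhere. On $\Omega_r$ we have $V=(\nabla u,\varepsilon)$, so the stronger inequality (4) applies there. Together with (7), this yields

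$$
Q(|V|)+\int_{\Omega_r}w^2|DX|^2\le\sum_{i=1}^{n+1}Q(V_i)\le\frac Ck+\varepsilon^2Q(\theta_r).
$$

Since $Q(|V|)\ge0$, letting $k\to\infty$ gives

$$
\int_{\Omega_r}w^2|DX|^2\le\varepsilon^2Q(\theta_r).
$$

Exactly as in Step 3, it follows that $DX\to0$ in $L^1(\Omega_r)$ as $\varepsilon\to0$, for every $r$.

Meanwhile $X$ converges boundedly to the field equal to $\nabla u/|\nabla u|$ off $Z$ and to $0$ on $Z$. This field therefore has zero distributional derivative. Since $\Omega$ is connected, it equals a constant vector almost everywhere. The constant is a unit vector, because $\Omega\setminus Z$ is open and nonempty. Rotate so that it is $e_1$. Then $\nabla u=|\nabla u|e_1$, and $Z$ is a null set.

For every $\phi\in C_c^\infty(\mathbb R^n)$, the condition $X\cdot\nu=0$ gives

$$
\int_\Omega\partial_1\phi=\lim_{\varepsilon\to0}\int_\Omega X\cdot\nabla\phi=-\lim_{\varepsilon\to0}\int_\Omega\phi\,\operatorname{div}X=0 .
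$$

Hence the measure $\mathbf 1_\Omega\,dx$ is invariant under translations in $x_1$. The same is then true of its support $\overline\Omega$ and of $\Omega=\operatorname{int}\overline\Omega$. Thus $\Omega=\mathbb R\times\omega$ with $\omega$ connected, and $u=g(x_1)$ with $g'>0$ almost everywhere.

It remains to examine the limits $z_\pm$. Since $g$ is bounded and $g''\to-f(z_\pm)$ at $\pm\infty$, we have $f(z_\pm)=0$. Let $F'=f$. The quantity $\frac12(g')^2+F(g)$ is constant, so $g'$ has limits at $\pm\infty$. These vanish because $g$ is bounded. Consequently

$$
F(z_-)=F(z_+)\ge F(z)\qquad\text{for all }z\in[z_-,z_+].
$$

The equality says that $\int_{z_-}^{z_+}f=0$. Since $F'(z_\pm)=0$, the inequality and Taylor's formula give $f'(z_\pm)\le0$. ∎

## References

[1] H. Berestycki, L. Caffarelli, L. Nirenberg, *Further qualitative properties for elliptic equations in unbounded domains*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69–94.

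[2] H. Brezis, A. C. Ponce, *Remarks on the strong maximum principle*, Differential Integral Equations 16 (2003), 1–12.

[3] R. G. Casten, C. J. Holland, *Instability results for reaction diffusion equations with Neumann boundary conditions*, J. Differential Equations 27 (1978), 266–273.

[4] D. Daners, *Principal eigenvalues for generalised indefinite Robin problems*, Potential Anal. 38 (2013), 1047–1069.

[5] S. Dipierro, A. Pinamonti, E. Valdinoci, *Rigidity results for elliptic boundary value problems: stable solutions for quasilinear equations with Neumann or Robin boundary conditions*, arXiv:1709.07934.

[6] A. Farina, B. Sciunzi, E. Valdinoci, *Bernstein and De Giorgi type problems: new results via a geometric approach*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 741–791.

[7] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[8] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.

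[9] H. Matano, *Asymptotic behavior and stability of solutions of semilinear diffusion equations*, Publ. Res. Inst. Math. Sci. 15 (1979), 401–454.

[10] S. Nordmann, *Non-existence of patterns and gradient estimates*, arXiv:2004.05006. Published as *Non-existence of patterns and gradient estimates in semilinear elliptic equations with Neumann boundary conditions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021), 1869–1895. Theorem and section numbers refer to the April 2020 preprint.

[11] R. C. Reilly, *Applications of the Hessian operator in a Riemannian manifold*, Indiana Univ. Math. J. 26 (1977), 459–472.

[12] P. Sternberg, K. Zumbrun, *Connectivity of phase boundaries in strictly convex domains*, Arch. Rational Mech. Anal. 141 (1998), 375–400.
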